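\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\title[Morse index versus radial oscillation]{Morse index versus radial oscillation for fractional Dirichlet problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u$ be a bounded radial solution of the Dirichlet problem for $(-\Delta)^su=f(u)$ in a ball or an annulus of $\R^N$, with $n$ sign changes in the radial variable. For every $s\in(0,1)$ and every $f\in C^1(\R)$, we prove that the Morse index of $u$ is at least $(N+1)\lceil n/2\rceil$. In particular, the Aftalion--Pacella bound $N+1$ holds for the fractional Laplacian with no additional assumption. For the Laplacian, each sign change contributes $N+1$ to the index. We show that the loss of one half is a real nonlocal effect: for $N\ge2$, $s\in[\frac12,1)$ and every odd $n$, our bound is attained in the ball with a smooth nonlinearity.
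\end{abstract}

\maketitle

\section{Introduction and main results}

This paper studies how the oscillation of a radial solution of
\begin{equation}\label{eq}
(-\Delta)^su=f(u)\quad\text{in }\Omega,\qquad u=0\quad\text{in }\R^N\setminus\Omega
\end{equation}
is reflected in its Morse index. Here $s\in(0,1)$, $f\in C^1(\R)$, and $\Omega$ is the unit ball $\B$ or an annulus $\{a<|x|<1\}$ with $0<a<1$.

Let $\cE_s(v,w)=\int|\xi|^{2s}\hat v\,\overline{\hat w}\,d\xi$, and let $\cH^s_0(\Omega)$ consist of the functions in $H^s(\R^N)$ which vanish outside $\Omega$. A \emph{solution} of \eqref{eq} always means a weak solution in $\cH^s_0(\Omega)\cap L^\infty(\Omega)$. Its Morse index $m(u)<\infty$ is the largest dimension of a subspace of $\cH^s_0(\Omega)$ on which
\[
Q_u(\phi):=\cE_s(\phi,\phi)-\int_\Omega f'(u)\phi^2\,dx
\]
is negative definite. If $u$ is radial, we let $m_\ell(u)$ be the index of $Q_u$ on functions $\phi(|x|)Y(x/|x|)$, where $Y\ne0$ is a fixed spherical harmonic of degree $\ell$. Thus $m_0(u)$ is the radial Morse index, and
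\begin{equation}\label{sum}
m(u)=m_0(u)+Nm_1(u)+\sum_{\ell\ge2}d_\ell\, m_\ell(u),
\end{equation}
where $d_\ell$ is the dimension of the space of spherical harmonics of degree $\ell$. The number of sign changes $n(u)$ is the supremum of all $n$ for which $u$ takes nonzero values of alternating signs at $n+1$ increasing radii.

For $s=1$ and $N\ge2$, Aftalion and Pacella \cite{AP} proved that radial sign changing solutions in balls and annuli satisfy $m(u)\ge N+1$. De Marchis, Ianni and Pacella \cite[Theorem 2.1]{DIP} improved this to
\begin{equation}\label{local}
m(u)\ge m_0(u)+N\,n(u).
\end{equation}
In that case Sturm's theory gives $m_0(u)\ge m_1(u)\ge n(u)$, so $m(u)\ge(N+1)n(u)$.

For $s<1$, Fall, Feulefack, Temgoua and Weth \cite[Theorem 1.1]{FFTW} obtained the bound $m(u)\ge N+1$ for radial sign changing solutions in the ball, provided that either $s>\frac12$ or
\begin{equation}\label{subcrit}
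\int_0^tf(\tau)\,d\tau>\frac{N-2s}{2N}\,tf(t)\qquad\text{for }t\ne0.
\end{equation}
They deduced the conjecture of Ba\~nuelos and Kulczycki on the antisymmetry of second eigenfunctions in the ball; other proofs are given in \cite{BBDG,KW}. For annuli, the nonradiality of second eigenfunctions was shown by Djitte and Jarohs \cite{DJ} in the thin case, and very recently by Fall and Weth \cite{FW} in general. These two papers concern the linear equation. They proceed by determining the signs of the fractional normal derivatives of a second radial eigenfunction. We know of no earlier index bound for general $f$ in annuli, and of no earlier counterpart of \eqref{local} for problem \eqref{eq}.

Our first result provides both, and it removes \eqref{subcrit}.

\begin{thm}\label{T1}
Let $N\ge1$, $s\in(0,1)$ and $f\in C^1(\R)$, and let $u$ be a radial solution of \eqref{eq} in a ball or an annulus. Then $n(u)$ is finite and $m_0(u)\ge m_1(u)\ge\lceil n(u)/2\rceil$. Consequently,
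\begin{equation}\label{main}
m(u)\ \ge\ m_0(u)+N\Big\lceil\frac{n(u)}2\Big\rceil\ \ge\ (N+1)\Big\lceil\frac{n(u)}2\Big\rceil .
\end{equation}
In particular, $m(u)\ge N+1$ whenever $u$ changes sign.
\end{thm}

For linear $f$, it follows that a radial eigenfunction belonging to the $k$-th Dirichlet eigenvalue of $\Omega$ changes sign at most $2\lfloor\frac{k-1}{N+1}\rfloor$ times. The case $k=2$ contains the nonradiality results just mentioned.

In view of \eqref{local}, one might expect that $\lceil n(u)/2\rceil$ can be replaced by $n(u)$. Our second result shows that it cannot be increased at all.

\begin{thm}\label{T2}
Let $N\ge2$, $s\in(0,1)$ and $n\ge1$. There exist $f\in C^\infty(\R)$ and a radial solution $u$ of \eqref{eq} in $\B$ with
\[
n(u)=n,\qquad m_1(u)=\lceil n/2\rceil,\qquad m_0(u)\le\lfloor n/2\rfloor+1 .
\]
If $s\ge\frac12$, then in addition $m_\ell(u)=0$ for all $\ell\ge2$. In this case the first inequality in \eqref{main} is an equality for every $n$, and
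\[
m(u)=(N+1)\lceil n/2\rceil\qquad\text{for every odd }n.
\]
\end{thm}

Hence \eqref{local} fails for all $N\ge2$, $s\in[\frac12,1)$ and $n(u)\ge2$, and the underlying inequality $m_1(u)\ge n(u)$ fails for all $s\in(0,1)$. Some questions of optimality remain. For even $n$, the least possible value of $m_0(u)$ is determined only up to one unit. For $s<\frac12$ we do not control the modes $\ell\ge2$. We make no claim of optimality for $N=1$ or in a prescribed annulus.

Let us describe the proofs. As in \cite{AP,FFTW}, the test functions for Theorem~\ref{T1} come from a derivative of $u$. Unlike in \cite{FFTW}, we cut this derivative along the nodal set of its Caffarelli--Silvestre extension. Counting nodal domains of an extension by planar topology is an idea from \cite{BK,FL,FLS}. It was recently applied to the derivative of entire one-dimensional solutions of the fractional Allen--Cahn equation in \cite[Section 4.2]{Gui}. In our setting the derivative has in general infinite energy near $\partial\Omega$. We show that each boundary sphere spoils at most one nodal domain, and that enough domains remain whatever the signs of the fractional normal derivatives are.

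For Theorem~\ref{T2} we first construct solutions in $\R^N$ for nonlinearities with jumps. This reduces the problem to finitely many dimensions, a device familiar from neural field equations \cite{Am,OLC}. We then add negative rings one at a time. Each ring is held in place by the algebraic tail of the previous solution. It creates two sign changes but only one unstable radial direction.

Section~\ref{s2} contains preliminary material. In Section~\ref{s3} we study the extended derivative of a radial solution, and in Section~\ref{s4} we prove Theorem~\ref{T1}. The rings are constructed in Section~\ref{s5}, and Theorem~\ref{T2} is proved in Section~\ref{s6}.

\section{Preliminary definitions and results}\label{s2}

Throughout, $\nu:=N+2s$, $B_r$ is the ball of radius $r$ about $0$, and radial functions are identified with their profiles.

Let $\cX$ be the space of functions $\Phi\in H^1_{loc}(\R^{N+1}_+)$ with $\int t^{1-2s}|\nabla\Phi|^2\,dx\,dt<\infty$ whose trace $\Phi(\cdot,0)$ lies in $L^2(\R^N)$. The \emph{extension} of a function $\phi$ on $\R^N$ is
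\begin{equation}\label{poisson}
(x,t)\mapsto p_{N,s}\,t^{2s}\int_{\R^N}\frac{\phi(y)\,dy}{(|x-y|^2+t^2)^{\nu/2}},
\end{equation}
where the kernel has integral one. It is real analytic for $t>0$. We use the following facts from \cite{CS}, see also \cite{FL,FLS}. For a suitable $\kappa_s>0$, the form $\cD(\Phi,\Psi):=\kappa_s\int t^{1-2s}\nabla\Phi\cdot\nabla\Psi\,dx\,dt$ satisfies
\begin{equation}\label{trace}
\cE_s(\phi,\phi)\le\cD(\Phi,\Phi)\qquad\text{for $\Phi\in\cX$ with trace $\phi$},
\end{equation}
with equality only if $\Phi$ is the extension of $\phi$. Conversely, the extension $\Phi$ of $\phi\in H^s(\R^N)$ lies in $\cX$, and $\cD(\Phi,\Psi)=\cE_s(\phi,\Psi(\cdot,0))$ for all $\Psi\in\cX$.

If $Y_\ell$ is an $L^2$-normalized spherical harmonic of degree $\ell$, the extension of $\phi(r)Y_\ell$ has the form $w(r,t)Y_\ell$, and
\[
\cD(wY_\ell,wY_\ell)=\kappa_s\iint t^{1-2s}\Big(|\nabla w|^2+\frac{\ell(\ell+N-2)}{r^2}w^2\Big)r^{N-1}\,dr\,dt .
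\]
Applying \eqref{trace} to $wY_k$ with $k<\ell$, we see that for radial $u$
\begin{equation}\label{mono}
Q_u(\phi Y_k)\le Q_u(\phi Y_\ell),\qquad\text{and hence}\qquad m_0(u)\ge m_1(u)\ge m_2(u)\ge\dots
\end{equation}
For $N=1$ only the degrees $0$ and $1$ occur.

We also need a variant of the elementary bound for Davenport--Schinzel sequences of order two.

\begin{lemma}\label{word}
Consider a word of length $L\ge2$ in which adjacent letters differ and which has no subsequence $ABAB$ with $A\ne B$. Then it contains at least $(L-2)/2$ distinct letters which differ from both its first and its last letter.
\end{lemma}

\begin{proof}
Let $q$ be the number of distinct letters. We first show $L\le2q-1$. This is clear if no letter is repeated. Otherwise take a closest pair of equal letters. Any letter between them occurs only once in the word. Delete it, and delete one of its two neighbours if these are equal. The claim follows by induction on $q$.

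If the first and last letters agree, there are $q-1\ge(L-1)/2$ other letters. If they differ, we append the first letter at the end. This creates no subsequence $ABAB$, so $L+1\le2q-1$, that is, $q-2\ge(L-2)/2$.
\end{proof}

\section{Radial solutions and their extended derivatives}\label{s3}

We fix a radial solution $u$ of \eqref{eq}, and we put $\delta=\operatorname{dist}(\cdot,\partial\Omega)$ and $\psi=u/\delta^s$ in $\Omega$. By \cite{RS}, $u\in C^s(\R^N)$ and $\psi$ is H\"older continuous on $\overline\Omega$. A \emph{boundary radius} is a number $p$ with $\{|x|=p\}\subset\partial\Omega$.

\begin{prop}\label{reg}
We have $u\in C^1(\Omega)$ and $|\nabla u|\le C\delta^{s-1}$. Moreover, for each boundary radius $p$:
\begin{itemize}
\item[(i)] $\delta^{1-s}\nabla u\cdot\nabla\delta\to s\psi(p)$ as $|x|\to p$ in $\Omega$.
\item[(ii)] If $\psi(p)=0$, then $|\nabla u|\le C\delta^s$ near $\{|x|=p\}$.
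\end{itemize}
\end{prop}

\begin{proof}
All claims except (ii) are known, see \cite{FJ}. To recall the reason, let $|x_0|=p$. The functions $u_\eps=\eps^{-s}u(x_0+\eps\,\cdot)$ are bounded by $C|x|^s$ and solve $(-\Delta)^su_\eps=\eps^sf(\eps^su_\eps)$ in the rescaled domains. They converge to $\psi(p)(x\cdot\nabla\delta(x_0))_+^s$. By iterated interior Schauder estimates, the convergence is in $C^1_{loc}$ of the limiting half space.

For (ii) we use the local boundary Schauder estimate of \cite[Theorem 1.4]{AR}: if the right-hand side of the Dirichlet problem is of class $C^\gamma$ up to a smooth portion of the boundary, where $\gamma\in(0,1)$ and $\gamma+s,\gamma+2s\notin\mathbb N$, then $u/\delta^s$ is of class $C^{\gamma+s}$ up to that portion.

Suppose that $u\in C^\gamma$ near $\{|x|=p\}$ for such a $\gamma$. Then $f(u)\in C^\gamma$, and so $\psi\in C^{\gamma+s}$ there. If $\gamma+s<1$, the condition $\psi(p)=0$ implies that $u=\psi\delta^s$ is also of class $C^{\gamma+s}$. We start from $u\in C^s$ and lower the exponents slightly when necessary. After finitely many steps we find that $\psi$ is $C^1$ up to $\{|x|=p\}$. Then $|\psi|\le C\delta$, and (ii) follows from the product rule.
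\end{proof}

In particular $v:=\partial_1u\in L^1(\R^N)$. Let $U$ be the extension of $u$. Then
\[
V:=\partial_1U=W(|x|,t)\frac{x_1}{|x|},\qquad\text{where } W:=\partial_rU,
\]
is the extension of $v$. It is continuous in $\overline{\R^{N+1}_+}\setminus\Sigma$, where $\Sigma:=\partial\Omega\times\{0\}$, and $\int t^{1-2s}V^2<\infty$ because $U\in\cX$.

The weight $t^{1-2s}$ does not depend on $x$, and $f$ is Lipschitz on the range of $u$. So the usual difference quotient argument in $x_1$ shows that $t^{1-2s}|\nabla V|^2$ is integrable on compact subsets of $\overline{\R^{N+1}_+}\setminus\Sigma$, and that
\begin{equation}\label{lin}
\cD(V,\Psi)=\int_\Omega f'(u)\,v\,\Psi(\cdot,0)\,dx
\end{equation}
for all $\Psi\in\cX$ which are supported in such a compact set and whose trace vanishes outside $\Omega$.

\begin{defi}
Let $P$ be the set $(0,\infty)\times[0,\infty)$ with the points $(p,0)$ removed, where $p$ runs through the boundary radii. A \emph{nodal domain} is a connected component of $\{W\neq0\}$ in $P$. It is \emph{singular at $p$} if $\psi(p)\ne0$ and its closure contains $(p,0)$. It is \emph{regular} if it is singular at no boundary radius.
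\end{defi}

\begin{lemma}\label{sing}
If $\psi(p)\neq0$, then some neighbourhood of $(p,0)$ meets exactly one nodal domain. This domain contains $(|x|,0)$ for all $x\in\Omega$ with $|x|$ close to $p$.
\end{lemma}

\begin{proof}
By Proposition~\ref{reg}(i) we may assume, after a change of sign, that $v\ge1$ in $\Omega\cap O$ for a small ball $O$ centred at $pe_1$. Write $t^{-2s}W(r,t)=t^{-2s}V(re_1,t)$ by means of \eqref{poisson}, and let $(r,t)\to(p,0)$ with $t>0$. The integral over $\R^N\setminus O$ stays bounded. The integral over $O$ tends to $+\infty$ by Fatou's lemma, since $\int_{\Omega\cap O}|pe_1-y|^{-\nu}dy=\infty$. Thus $W>0$ in an open half disc centred at $(p,0)$, and both claims follow.
\end{proof}

\begin{lemma}\label{energy}
Let $E$ be a union of regular nodal domains, and let $\Phi(x,t)=V(x,t)1_E(|x|,t)$. Then $\Phi\in\cX$, its trace $\phi$ lies in $\cH^s_0(\Omega)$, and
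\[
\cD(\Phi,\Phi)\le\int_\Omega f'(u)\phi^2\,dx .
\]
\end{lemma}

\begin{proof}
The function $\Phi$ equals $V$ on a union of components of $\{V\ne0\}$ and vanishes elsewhere. Hence it is continuous off $\Sigma$ and locally Lipschitz for $t>0$, with $\nabla\Phi=1_E\nabla V$ almost everywhere.

We claim that $|\Phi|\le C\operatorname{dist}(\cdot,\Sigma)^s$ near $\Sigma$. If $\psi(p)\neq0$, then $\Phi$ vanishes near $\{|x|=p\}\times\{0\}$ by Lemma~\ref{sing}. If $\psi(p)=0$, Proposition~\ref{reg}(ii) gives $|v(y)|\le C(||x|-p|^s+|x-y|^s)$ for $|y|$ near $p$. Inserting this in \eqref{poisson} and using $v\in L^1$, we get $|V|\le C(||x|-p|^s+t^s)$ near that set. This proves the claim. In particular $\phi$ is bounded.

Let $\eta_\eps$ be a standard cutoff function which vanishes within distance $\eps$ of $\Sigma$ and for $|(x,t)|\ge2/\eps$, and which equals $1$ where $\operatorname{dist}(\cdot,\Sigma)\ge2\eps$ and $|(x,t)|\le1/\eps$. Taking $\Psi=\eta_\eps^2\Phi$ in \eqref{lin} gives
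\[
\cD(\eta_\eps\Phi,\eta_\eps\Phi)-\int_\Omega f'(u)\eta_\eps^2\phi^2\,dx=\kappa_s\int t^{1-2s}\Phi^2|\nabla\eta_\eps|^2\,dx\,dt .
\]
On the right, the region near $\Sigma$ contributes $O(\eps^{2s-2}\eps^{3-2s})=O(\eps)$. The remaining region contributes at most $C\eps^2\int t^{1-2s}V^2$. Fatou's lemma yields the stated inequality, and $\phi\in\cH^s_0(\Omega)$ by \eqref{trace}.
\end{proof}

The following consequence will be used in Section~\ref{s6}.

\begin{cor}\label{kernel}
If $\Omega=\B$, $u\not\equiv0$ and $\psi(1)=0$, then $Q_u\le0$ on a space of radial functions of dimension $m_1(u)+1$.
\end{cor}

\begin{proof}
All nodal domains are regular, so $0\ne v\in\cH^s_0(\B)$ by Lemma~\ref{energy}. For $\phi\in C_c^\infty(\B)$ we have $\cE_s(v,\phi)=-\cE_s(u,\partial_1\phi)=\int f'(u)v\phi$. By density, $v$ lies in the kernel of $Q_u$. Add $v$ to a maximal negative subspace of functions $\phi(|x|)x_1/|x|$, and apply \eqref{mono}.
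\end{proof}

\section{Proof of Theorem \ref{T1}}\label{s4}

Let $n$ be an integer with $1\le n\le n(u)$, and put $j=\lceil n/2\rceil$. By \eqref{sum} and \eqref{mono}, it suffices to show that $m_1(u)\ge j$.

Choose radii $\rho_0<\dots<\rho_n$ at which $u$ has alternating signs. Apply the mean value theorem on the intervals $[\rho_{i-1},\rho_i]$ and $[\rho_n,1]$, and in the case of an annulus also on $[a,\rho_0]$. This gives $n+1$ radii in the ball, and $n+2$ radii in the annulus, at which $u'=W(\cdot,0)$ has alternating signs. List the nodal domains containing these points from left to right, and enlarge this word as follows.
\begin{itemize}
\item If a domain is singular at $1$, append it on the right, unless it is already the last letter.
\item In the annulus, if a domain is singular at $a$, append it on the left, unless it is already the first letter.
\item In the ball, append a new auxiliary letter on the left.
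\end{itemize}
The resulting word has length at least $n+2$, and adjacent letters differ. By Lemma~\ref{sing}, every singular domain is the first or the last letter, and the non-auxiliary letters are represented by an increasing sequence of points on $\{t=0\}$. Nodal domains are path connected, and two paths in a closed half plane which join interlaced pairs of boundary points must meet. Hence there is no subsequence $ABAB$.

By Lemma~\ref{word}, there are distinct regular nodal domains $E_1,\dots,E_j$ which differ from the last letter $E_*$. Let $\Phi_1,\dots,\Phi_j$ be the associated functions from Lemma~\ref{energy}. For $\alpha\in\R^j\setminus\{0\}$, let $\Phi=\sum\alpha_i\Phi_i$, with trace $\phi$. Since the $E_i$ are disjoint, there are no mixed terms, and
\[
\cD(\Phi,\Phi)\le\int_\Omega f'(u)\phi^2\,dx.
\]
The function $\Phi$ is not identically zero, but it vanishes on the open set corresponding to $E_*$. So it is not real analytic, and \eqref{trace} is strict. Therefore $Q_u(\phi)<0$ for every $\alpha\ne0$. As $\phi$ is a radial function times $x_1/|x|$, we conclude that $m_1(u)\ge j$. \qed

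\section{Entire solutions for nonlinearities with jumps}\label{s5}

From now on $N\ge2$. In this section we construct radial solutions of $(-\Delta)^su+u=g(u)$ in $\R^N$ for step functions $g$.

Let $G$ be the fundamental solution of $(-\Delta)^s+1$. It is positive, radial, strictly decreasing and smooth away from $0$. Moreover $\int G=1$, $G(r)\le Cr^{2s-N}$, and for some $A>0$
\begin{equation}\label{G}
G(r)\sim Ar^{-\nu},\qquad G'(r)\sim-\nu Ar^{-\nu-1}\qquad\text{as }r\to\infty .
\end{equation}
See \cite[Appendix C]{FLS}; the statement on $G'$ follows because $-G'(r)/(2\pi r)$ is the corresponding kernel in dimension $N+2$. The classical formula
\[
\frac1{1+z^s}=\frac{\sin\pi s}{\pi}\int_0^\infty\frac{\lambda^s}{\lambda^{2s}+2\lambda^s\cos\pi s+1}\,\frac{d\lambda}{\lambda+z}
\]
shows that $G$ is a positive superposition of the fundamental solutions of $-\Delta+\lambda$. Hence $G$ is subharmonic in $\R^N\setminus\{0\}$.

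Let $P_0=1$, $P_1(\tau)=\tau$ and $P_2(\tau)=(N\tau^2-1)/(N-1)$. By the Funk--Hecke formula, convolution with $G$ acts on profiles of degree $\ell\le2$ through the symmetric kernel
\[
K_\ell(r,\rho)=\int_{S^{N-1}}G(re_1-\rho\zeta)P_\ell(\zeta_1)\,d\zeta
\]
with respect to $\rho^{N-1}d\rho$. These kernels are smooth for $r\neq\rho$. Since $G$ is decreasing, $K_1$ takes values in $(0,\infty]$, and it is lower semicontinuous by Fatou's lemma. We define $H_\ell$ by the same integral with $P_1-P_\ell$ in place of $P_\ell$. Then $H_\ell=K_1-K_\ell$ off the diagonal. Since $|(P_1-P_\ell)(\zeta_1)|\le C|\zeta-e_1|^2$, the kernel $H_\ell$ is finite and continuous on all of $(0,\infty)^2$.

If $h$ is radial, compactly supported, constant near $0$ and of bounded variation, then $G*h$ is locally absolutely continuous in $r>0$, and
\begin{equation}\label{der}
(G*h)'(r)=-\int K_1(r,\rho)\,d\mu_h(\rho),\qquad\text{where }d\mu_h:=-\rho^{N-1}dh .
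\end{equation}
Put $\Gamma(r,\rho)=(G*1_{B_\rho})(r)$ and $\gamma(\rho)=\Gamma(\rho,\rho)$. Thus $\gamma(\rho)$ is the integral of $G$ over $\rho e_1+B_\rho$. It increases to $\frac12$, and
\[
\omega(\rho):=\rho\gamma'(\rho)=\rho^N\int_{S^{N-1}}G(\rho(e_1-\zeta))(1-\zeta_1)\,d\zeta=-\rho^NH_0(\rho,\rho).
\]
By \eqref{G}, $\omega(R)$ is asymptotic to a positive multiple of $R^{-2s}$, $R^{-1}\log R$ or $R^{-1}$, according as $s<\frac12$, $s=\frac12$ or $s>\frac12$. With $\beta=\min\{1,2s\}$, we therefore have, as $R\to\infty$ and locally uniformly in $x>0$,
\begin{equation}\label{omega}
\frac{\omega(xR)}{\omega(R)}\to x^{-\beta},\qquad\frac{\frac12-\gamma(xR)}{\omega(R)}\to\frac{x^{-\beta}}\beta,\qquad\frac{AR^{-2s}}{\omega(R)}\to\chi .
\end{equation}
Here $\chi>0$ for $s<\frac12$, and $\chi=0$ for $s\ge\frac12$. In the latter case the integral defining $\omega(R)$ concentrates at $\zeta=e_1$. Since
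\begin{equation}\label{P}
P_1(\tau)-P_2(\tau)=(1-\tau)\frac{N\tau+1}{N-1},
\end{equation}
it follows that
\begin{equation}\label{H2}
\frac{R^NH_2(R,R)}{\omega(R)}\to\frac{N+1}{N-1}\qquad\text{if }s\ge\tfrac12 .
\end{equation}

A \emph{configuration} consists of distinct radii $r_1,\dots,r_q>0$ and weights $a_i\ne0$. To it we associate
\[
h=\sum_ia_i1_{B_{r_i}},\qquad u=G*h,\qquad\mu_i=a_ir_i^{N-1},\qquad\sigma_i=\sgn a_i,
\]
the slopes
\begin{equation}\label{slope}
\tau_i=|\mu_i|K_1(r_i,r_i)+\sigma_i\sum_{k\ne i}\mu_kK_1(r_i,r_k)\in(-\infty,\infty],
\end{equation}
and the following quadratic forms on $\R^q$:
\[
D_\ell(\phi)=\sum_{i<k}\mu_i\mu_kK_1(r_i,r_k)(\phi_i-\phi_k)^2+\sum_{i,k}\mu_i\mu_kH_\ell(r_i,r_k)\phi_i\phi_k .
\]
The matrix of $D_\ell$ has the entries
\begin{equation}\label{entries}
\begin{aligned}
(D_\ell)_{ik}&=-\mu_i\mu_kK_\ell(r_i,r_k)\qquad(i\ne k),\\
(D_\ell)_{ii}&=\mu_i^2H_\ell(r_i,r_i)+\mu_i\sum_{k\ne i}\mu_kK_1(r_i,r_k).
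\end{aligned}
\end{equation}
The levels $F_i:=u(r_i)=a_i\gamma(r_i)+\sum_{k\ne i}a_k\Gamma(r_i,r_k)$ are $C^1$ functions of the radii. Off the diagonal we have $\partial_r\Gamma=-\rho^{N-1}K_1$ and $\partial_\rho\Gamma=\rho^{N-1}K_0$, and so
\begin{equation}\label{jac}
(D_0)_{ik}=-\mu_i\,\partial F_i/\partial r_k\qquad\text{for all }i,k.
\end{equation}

Formula \eqref{der} and the semicontinuity of $K_1$ give the following stability property.

\begin{itemize}
\item[(S)] Suppose that all $\tau_i>0$. Then there are $c_0>0$ and disjoint compact intervals $I_i$ centred at $r_i$ such that $-\sigma_i(G*\tilde h)'\ge c_0$ on $I_i$, whenever $\mu_{\tilde h}$ is a sum of $q$ measures of signs $\sigma_k$ whose masses and supports are close enough to $\mu_k$ and $r_k$.
\end{itemize}
This remains true if some $\mu_i$ are zero and the corresponding signs $\sigma_i$ are prescribed. The first term in \eqref{slope} is then omitted.

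\begin{defi}
A configuration is \emph{$j$-admissible} if the following hold.
\begin{itemize}
\item[(C1)] All $\tau_i$ are positive. There is a nondecreasing step function $g$, vanishing near $0$ and with a finite set $\Theta$ of jump points, such that $u(r)\in\Theta$ precisely for $r\in\{r_1,\dots,r_q\}$, and $h=g(u)$ at all other $r\ge0$.
\item[(C2)] $M:=\int h>0$, $u(0)>0$, and $u$ has exactly $2j-2$ zeros in $(0,\infty)$, all simple.
\item[(C3)] $D_0$ is nondegenerate with exactly $j$ negative eigenvalues. If $s\ge\frac12$, then $D_2$ is positive definite.
\end{itemize}
\end{defi}

\begin{prop}\label{config}
For every $j\ge1$ there exists a $j$-admissible configuration.
\end{prop}

We first select the shape of the rings. For $0<x<y$ let $\cA=B_y\setminus B_x$, and put
\[
R_1=xR,\qquad R_2=yR,\qquad Z=G*1_{R\cA}=\Gamma(\cdot,R_2)-\Gamma(\cdot,R_1).
\]
By \eqref{G} and \eqref{omega},
\begin{equation}\label{Z}
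\frac{Z(R_i)-\frac12}{\omega(R)}\to z_i(x,y)\qquad\text{as $R\to\infty$, in $C^1_{loc}(\{0<x<y\})$},
\end{equation}
where
\[
z_1=\frac{x^{-\beta}}\beta-\chi\int_{|\xi|>y}\frac{d\xi}{|xe_1-\xi|^{\nu}},\qquad
z_2=-\frac{y^{-\beta}}\beta-\chi\int_{|\xi|<x}\frac{d\xi}{|ye_1-\xi|^{\nu}} .
\]
For a parameter $\Lambda>0$, define $\Psi_1=\Lambda x^{-\nu}-z_1$, $\Psi_2=\Lambda y^{-\nu}-z_2$ and the symmetric matrix
\[
\mathsf B=\begin{pmatrix}-x^{N-1}\partial_x\Psi_1&-x^{N-1}\partial_y\Psi_1\\ y^{N-1}\partial_x\Psi_2&y^{N-1}\partial_y\Psi_2\end{pmatrix}.
\]

\begin{lemma}\label{ring}
There exist $0<x<y$ and $\Lambda>0$ such that
\[
\Psi_1=\Psi_2,\qquad\det\mathsf B<0,\qquad\Lambda>2(4\nu)^\nu\chi|\cA| .
\]
If $s\ge\frac12$, we may also require $y=1$ and $\nu\Lambda<1$.
\end{lemma}

\begin{proof}
The equation $\Psi_1=\Psi_2$ means that $\Lambda=(z_1-z_2)/(x^{-\nu}-y^{-\nu})$. We always have $\partial_y\Psi_2<0$. So $\det\mathsf B<0$ as soon as $\mathsf B$ has a positive direction.

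If $s\ge\frac12$, take $y=1$. Then $\Lambda=(1+x^{-1})/(x^{-\nu}-1)$, which tends to $0$ as $x\to0$. Moreover $\mathsf B_{11}=x^{N-2}(\nu\Lambda x^{-\nu}-x^{-1})>0$. Hence any small $x$ will do.

Now let $s<\frac12$. We work on the curve $y^N=x^N+1$, $x\ge1$, along which $|\cA|$ is constant, and we write $\Lambda(x)$ for the quotient above. For $\Lambda=\Lambda(x)$ and the tangent vector $\phi=(x^{1-N},y^{1-N})$, we compute
\[
\phi\cdot\mathsf B\phi=\phi\cdot\nabla(\Psi_2-\Psi_1)=x^{1-N}(x^{-\nu}-y^{-\nu})\Lambda'(x).
\]
It suffices to show that $\Lambda(x)$ is unbounded above, because it then takes arbitrarily large values at points where $\Lambda'>0$.

Along the curve, the quantity
\[
\int_{R\cA}\int_{\R^N\setminus R\cA}G(\xi-\xi')\,d\xi'd\xi=|R\cA|-\int_{R\cA}Z
\]
has the $x$-derivative $2|S^{N-1}|R^Nx^{N-1}(Z(R_1)-Z(R_2))$. Integrate in $x$, divide by $R^N\omega(R)$ and let $R\to\infty$. Since $s<\frac12$, the fractional perimeter $\Pi(x)=\int_\cA\int_{\R^N\setminus\cA}|\xi-\xi'|^{-\nu}$ is finite. By dominated convergence and \eqref{Z},
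\[
\chi\big(\Pi(X)-\Pi(1)\big)=2|S^{N-1}|\int_1^Xx^{N-1}(x^{-\nu}-y^{-\nu})\Lambda(x)\,dx .
\]
If $\Lambda$ were bounded above, then $\Pi$ would be bounded. But $\Pi(x)\ge C^{-1}|\cA|(y-x)^{-2s}$, and $y-x\to0$ as $x\to\infty$ because $N\ge2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{config}]
For $j=1$ take $h=1_{B_1}$. Then $u$ is positive and strictly decreasing, so (C1) and (C2) hold with $g=1_{(\gamma(1),\infty)}$. Also $H_0(1,1)<0$. The function \eqref{P} has mean zero on the sphere and changes sign only at $\tau=-1/N$, while $G(e_1-\zeta)$ increases strictly with $\zeta_1$. Hence $H_2(1,1)>0$, and (C3) holds.

Now let a $j$-admissible configuration be given, and put $\theta_i=u(r_i)$ for $i\le q$. Denote the zeros of $u$ by $r_{q+1},\dots,r_{q'}$, and put $\sigma_i=-\sgn u'(r_i)$ for $i>q$. Fix $x,y,\Lambda$ as in Lemma~\ref{ring}. For $\rho\in\R^{q'}$ near $\mathbf r=(r_1,\dots,r_{q'})$, small $c\ge0$ and large $R$, let
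\[
T=\sum_{i\le q}a_i\Gamma(\cdot,\rho_i)+c\sum_{i>q}\sigma_i\Gamma(\cdot,\rho_i),\qquad\tilde u=T-cZ .
\]
For $c>0$, the function $\tilde u$ belongs to a configuration with radii $\rho_1,\dots,\rho_{q'},R_1,R_2$, the last two weights being $c$ and $-c$. We shall make it $(j+1)$-admissible with
\[
\tilde g=g-c1_{(-\infty,\theta)},\qquad\text{where }\theta:=\tilde u(R_1).
\]
By \eqref{G}, uniformly in $(\rho,c)$,
\begin{equation}\label{tail}
T(r)\sim AM_Tr^{-\nu},\qquad T'(r)\sim-\nu AM_Tr^{-\nu-1}\qquad\text{as }r\to\infty,
\end{equation}
where $M_T=\int_{\R^N} T$ tends to $M$ as $(\rho,c)\to(\mathbf r,0)$.

\smallskip
\emph{Step 1: Choice of $\rho$ and $c$.} Put $\theta_i=\theta$ for $i>q$. We need to solve
\begin{equation}\label{levels}
\tilde u(\rho_i)=\theta_i\quad(i\le q'),\qquad\tilde u(R_1)=\tilde u(R_2).
\end{equation}
For $c=0$, the Jacobian $J$ of $\rho\mapsto(T(\rho_i))_i$ at $\mathbf r$ is block triangular. Its diagonal blocks are $(\partial F_i/\partial r_k)$ and $\operatorname{diag}(u'(r_i))_{i>q}$, so it is invertible by \eqref{jac}, (C2) and (C3). The solutions of \eqref{levels} are the fixed points of the continuous map
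\[
(\rho,c)\mapsto\Big(\rho-J^{-1}\big(\tilde u(\rho_i)-\theta_i\big)_i,\ \frac{T(R_1)-T(R_2)}{Z(R_1)-Z(R_2)}\Big).
\]
Consider it on the set $\{|\rho-\mathbf r|\le d,\ 0\le c\le d'\}$ with $d$ small. As $R\to\infty$, the first component is within $d/2+O(d')+o(1)$ of $\mathbf r$. By \eqref{Z} and \eqref{tail}, the second component is asymptotic to $AM_TR^{-\nu}/(\Lambda\omega(R))$, which is positive and tends to $0$. So Brouwer's theorem applies if $d'\ll d$ and $R$ is large. Letting $d\to0$, we obtain solutions of \eqref{levels} along a sequence $R\to\infty$, with
\begin{equation}\label{scal}
\rho\to\mathbf r,\qquad c\to0^+,\qquad\frac{AMR^{-\nu}}{c\,\omega(R)}\to\Lambda,\qquad\frac{cR^N}M\to\frac\chi\Lambda,\qquad\frac\theta c\to-\frac12 .
\end{equation}
In the rest of the proof, $R$ is a large member of this sequence.

\smallskip
\emph{Step 2: Property (C1).} By \eqref{tail} we may fix $r_*>\max r_i$, independent of $R$, such that
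\begin{equation}\label{rstar}
0<T<\operatorname{dist}(0,\Theta),\qquad0<-rT'<2\nu T\qquad\text{on }[r_*,\infty).
\end{equation}
On $[0,r_*]$ we have $\tilde u\to u$ uniformly and $cZ\to0$ in $C^1$. By (S), $-\sigma_i\tilde u'$ has a positive lower bound on a fixed interval around each $r_i$, $i\le q'$. Together with \eqref{levels}, this gives (C1) on $[0,r_*]$. It also shows that $\tilde u(0)>0$ and that $\tilde u$ has exactly $2j-2$ zeros in $[0,r_*]$, all simple.

On $[r_*,\infty)$ we have $|\tilde u|<\operatorname{dist}(0,\Theta)$, so $g(\tilde u)=0$. It remains to compare $\tilde u$ with $\theta$ there. The function $Z$ is radial and subharmonic in $B_{R_1}$, hence nondecreasing in $r<R_1$. Thus
\begin{equation}\label{decr}
\tilde u'<0\qquad\text{on }[r_*,R_1).
\end{equation}
On $[R_1-1,\infty)$, both $T$ and $T'$ are $o(c)$ by \eqref{scal}. Next, there is $c_1>0$ independent of $R$ such that
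\[
-\partial_r\Gamma(r,R_i)=\int_{\partial B_{R_i}}G(re_1-\xi)\frac{\xi_1}{R_i}\,dS(\xi)\ge2c_1\qquad\text{for }|r-R_i|\le1.
\]
Indeed, the cap $|\xi-R_ie_1|\le1$ contributes at least a positive constant, while the hemisphere $\xi_1<0$ contributes $o(1)$. For the same $r$, the integral over the other sphere is $o(1)$. Hence $\tilde u'\le-c_1c$ for $|r-R_1|\le1$, and $\tilde u'\ge c_1c$ for $|r-R_2|\le1$. In particular the slopes \eqref{slope} at $R_1$ and $R_2$ are positive.

Since $\Gamma(\cdot,R_i)$ is decreasing, we also get $\Gamma(r,R_i)\le\frac12-2c_1$ for $r\ge R_i+1$, and $\Gamma(r,R_2)\ge\frac12+2c_1-o(1)$ for $r\le R_2-1$. Moreover, $\Gamma(r,R_2)=1-o(1)$ for $r\le\frac12(R_1+R_2)$, and $\Gamma(r,R_1)=o(1)$ for larger $r$. Therefore
\[
Z\ge\tfrac12+c_1\quad\text{on }[R_1+1,R_2-1],\qquad Z\le\tfrac12-c_1\quad\text{on }[R_2+1,\infty).
\]
Altogether, $\tilde u<\theta$ on $(R_1,R_2)$, and $\tilde u>\theta$ on $[r_*,R_1)\cup(R_2,\infty)$. This proves (C1).

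\smallskip
\emph{Step 3: Property (C2).} The new total mass is $M_T-cR^N|\cA|$. It tends to $M(1-\chi|\cA|/\Lambda)>0$, so $\tilde u$ is positive near infinity. By \eqref{decr}, $\tilde u$ has exactly one zero in $[r_*,R_2]$, and this zero is simple. It remains to show that $\tilde u'(r)>0$ at every zero $r>R_2$.

Outside $\overline{B_{R_2}}$ the function $Z$ is subharmonic, so $r^{N-1}Z'$ increases to its limit $0$. Hence $Z'\le0$ and $Z''\ge0$ there. Let $\eta=1/(4\nu)$. By \eqref{G}, \eqref{tail}, \eqref{scal} and Lemma~\ref{ring}, uniformly in $r>R_2$,
\[
cZ((1+\eta)r)\le cR^N|\cA|\,G(\eta r)=\Big(\frac{\chi|\cA|}{\Lambda\eta^\nu}+o(1)\Big)T(r)\le\frac{T(r)}2 .
\]
At a zero we have $cZ(r)=T(r)$. Convexity and \eqref{rstar} then give
\[
-cZ'(r)\ge\frac{T(r)}{2\eta r}=\frac{2\nu T(r)}r>-T'(r),
\]
as required. So $\tilde u$ has exactly $2j$ zeros, all simple.

\smallskip
\emph{Step 4: Property (C3).} In the forms of the new configuration, multiply the variables with $q<i\le q'$ by $c^{-1/2}$, and the last two variables by $(c^2R^{N-2}\omega(R))^{-1/2}$. We claim that the rescaled matrices converge to block diagonal ones.

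We use \eqref{entries}. Before rescaling, the entries between the first two groups of variables are $O(c)$, and the off-diagonal entries within the second group are $O(c^2)$. The entries coupling the last two variables to the others are $O(cR^{-1-2s})$. Since $\omega(R)\ge C^{-1}R^{-1}$, all of these tend to zero after rescaling. The first diagonal block converges to the old matrix $D_\ell$. The second converges to the positive matrix $\operatorname{diag}(r_i^{N-1}|u'(r_i)|)$.

For $\ell=0$, the third block converges to $\mathsf B$, by \eqref{jac}, \eqref{Z}, \eqref{tail} and \eqref{scal}. This matrix has one positive and one negative eigenvalue. For $\ell=2$ and $s\ge\frac12$, the terms involving both $R_1$ and $R_2$ are $O(R^{-2s}/\omega(R))=o(1)$ after rescaling. By \eqref{H2} and \eqref{tail}, the third block then converges to
\[
\operatorname{diag}\Big(x^{N-3}\Big(\frac{N+1}{N-1}+\nu\Lambda x^{1-\nu}\Big),\ \frac{N+1}{N-1}-\nu\Lambda\Big),
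\]
which is positive definite. Hence (C3) holds with $j+1$ in place of $j$.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{s6}

We first smooth the nonlinearity and then pass to a large ball.

\begin{lemma}\label{smooth}
For every $j\ge1$ there are a bounded function $g\in C^\infty(\R)$ vanishing near $0$ and a radial function $u\in C_0(\R^N)$ with $u=G*g(u)$ such that:
\begin{itemize}
\item[(i)] There are radii $0=t_0<\dots<t_{2j-2}$ with $(-1)^iu(t_i)>0$.
\item[(ii)] The form $Q(\phi)=\cE_s(\phi,\phi)+\int(1-g'(u))\phi^2$ is nondegenerate with index $j$ on the radial functions in $H^s(\R^N)$. If $s\ge\frac12$, it is positive definite in degree $2$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a $j$-admissible configuration $(r_i,a_i)_{i\le q}$, with associated functions $u_0,g_0$ and levels $\theta_i=u_0(r_i)$. Let $I_i$ and $c_0$ be as in (S), and let $J=(\partial F_i/\partial r_k)$, which is invertible. Fix a smooth nondecreasing function $S$ with $S=0$ on $(-\infty,-1]$ and $S=1$ on $[1,\infty)$.

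\smallskip
\emph{Step 1: Existence.} Let $0<\eta\ll d\ll1$ and $\eps=c_0\eta$. Let $\mathcal K$ be the set of nonincreasing functions on $\R$ which equal $1$ on $(-\infty,-\eta)$ and $0$ on $(\eta,\infty)$. It is convex and compact in $L^1(-\eta,\eta)$. For $|\rho-\mathbf r|\le d$ and $h_1,\dots,h_q\in\mathcal K$, put $h(r)=\sum a_ih_i(r-\rho_i)$ and $u=G*h$. Define
\[
\hat\rho=\rho-J^{-1}\big(u(\rho_i)-\theta_i\big)_i,\qquad
\hat h_i(t)=S\Big(\sigma_i\frac{u(\rho_i+t)-u(\rho_i)}\eps\Big)\quad\text{for }\rho_i+t\in I_i .
\]
By (S), $\hat h_i$ determines an element of $\mathcal K$. As $\eta\to0$, we have $u(\rho_i)\to F_i(\rho)$ uniformly, so $|\hat\rho-\mathbf r|\le d$. The map $(\rho,h_i)\mapsto(\hat\rho,\hat h_i)$ is continuous, and Schauder's theorem provides a fixed point. At this point $u(\rho_i)=\theta_i$.

Write $g_0$ as a constant plus a combination of the functions $1_{(\theta,\infty)}$, $\theta\in\Theta$. Let $g$ be obtained by replacing each of these with $S((\cdot-\theta)/\eps)$. The function $u$ is uniformly close to $u_0$. So it stays away from $\Theta$ outside $\bigcup I_i$, and away from $\Theta\setminus\{\theta_i\}$ on $I_i$. The jump of $g_0$ at $\theta_i$ equals $|a_i|$. We choose $S$ with $S(t)+S(-t)=1$. Then the fixed point equations say that $h=g(u)$ everywhere, for either sign of $a_i$. Hence $u=G*g(u)$, and $u$ is smooth by elliptic regularity. Property (i) follows from (C2) for small $d$.

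\smallskip
\emph{Step 2: The index.} Let $\mathcal V=g'(u)\ge0$ and $d\mu=d\mu_h=-\mathcal Vu'r^{N-1}dr$. The compact operators $\phi\mapsto G*(\mathcal V\phi)$ on $H^s(\R^N)$ and $\xi\mapsto\mathcal V^{1/2}G*(\mathcal V^{1/2}\xi)$ on $L^2(\{\mathcal V>0\})$ have the same nonzero eigenvalues in each degree. This is the Birman--Schwinger principle. Thus the index and nullity of $Q$ in degree $\ell$ are those of $1-\mathcal V^{1/2}K_\ell\mathcal V^{1/2}$.

Since $|u'|\ge c_0$ on $\{\mathcal V>0\}$, we may write $\xi=\mathcal V^{1/2}u'\phi$ with $\phi\in L^2(|\mu|)$. By \eqref{der},
\[
\int\xi^2r^{N-1}dr=-\int u'\phi^2\,d\mu=\iint K_1(r,r')\phi(r)^2\,d\mu(r)\,d\mu(r').
\]
The form of $1-\mathcal V^{1/2}K_\ell\mathcal V^{1/2}$ therefore becomes
\[
\tilde D_\ell(\phi)=\iint\Big[\tfrac12K_1(r,r')\big(\phi(r)-\phi(r')\big)^2+H_\ell(r,r')\phi(r)\phi(r')\Big]d\mu(r)\,d\mu(r').
\]
On $I_i$ the measure $\mu$ has the sign $\sigma_i$. As $d\to0$, its mass tends to $\mu_i$ and its support shrinks to $r_i$. Let $\bar\phi_i$ and $v_i$ be the mean and the variance of $\phi$ with respect to the normalized restriction of $|\mu|$ to $I_i$.

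Since $\tau_i>0$, we may fix finite numbers $k_i<K_1(r_i,r_i)$ such that
\[
b_i:=\mu_i^2k_i+\mu_i\sum_{k\ne i}\mu_kK_1(r_i,r_k)>0 .
\]
For small $d$ we have $K_1\ge k_i$ on the part of $I_i\times I_i$ which carries $\mu\otimes\mu$, and this measure is positive there. All other kernels involved are continuous. Hence, uniformly in $\phi$,
\[
\tilde D_\ell(\phi)\ge D_\ell(\bar\phi)+\sum_ib_iv_i-o(1)\Big(|\bar\phi|^2+\sum_iv_i\Big)\qquad\text{as }d\to0.
\]
If $\phi$ is constant on each $I_i$, then $\tilde D_\ell(\phi)=D_\ell(\bar\phi)+o(1)|\bar\phi|^2$.

By (C3), for small $d$ the form $\tilde D_0$ is negative definite on a space of dimension $j$ and positive definite on a space of codimension $j$. If $s\ge\frac12$, then $\tilde D_2$ is positive definite. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} (completed)]
Let $j=\lfloor n/2\rfloor+1$, and take $g$ and $u$ from Lemma~\ref{smooth}. For large $R$ and $|b|\le1/R$, we consider
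\begin{equation}\label{ball}
(-\Delta)^sw=g(w)-w-b\quad\text{in }B_R,\qquad w=0\quad\text{in }\R^N\setminus B_R .
\end{equation}
The function $w(R\,\cdot)$ then solves \eqref{eq} in $\B$ with $f(t)=R^{2s}(g(t)-t-b)$. This scaling preserves $n(w)$ and all $m_\ell(w)$, so we may work in $B_R$.

\smallskip
\emph{Step 1: Solutions near $u$.} Let $G_R$ be the Dirichlet solution operator of $(-\Delta)^s+1$ in $B_R$. Then \eqref{ball} reads $w=G_R(g(w)-b)$. By the maximum principle, $|G_Rh|\le G*|h|$. Likewise, for $h$ supported in a fixed ball,
\[
\|G*h-G_Rh\|_\infty\le\sup_{|x|\ge R}|G*h|\le CR^{-\nu}\|h\|_\infty .
\]
For $w$ in a small neighbourhood of $u$ in the space of radial functions in $C_0(\R^N)$, the functions $g(w)$ and $g'(w)$ are supported in a fixed ball. On this neighbourhood, the maps $w\mapsto w-G_R(g(w)-b)$ thus converge in $C^1$ to $w\mapsto w-G*g(w)$, uniformly in $b$. The derivative of the limit at $u$ is a compact perturbation of the identity, and it is injective by Lemma~\ref{smooth}(ii). So the contraction principle gives radial solutions $w=w_{R,b}$ of \eqref{ball}. They depend continuously on $b$, and $\sup_b\|w_{R,b}-u\|_\infty\to0$ as $R\to\infty$.

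In particular, $(-1)^iw(t_i)>0$ for large $R$, and $g'(w)\to g'(u)$ uniformly. The form $Q$ is coercive on a radial subspace of codimension $j$, and for $s\ge\frac12$ also in degree $2$. Since $\cH^s_0(B_R)\subset H^s(\R^N)$, we obtain for large $R$:
\begin{equation}\label{codim}
\text{$Q_w$ is positive definite on a radial subspace of codimension at most $j$.}
\end{equation}
Hence $m_0(w)\le j$. If $s\ge\frac12$, we also get $m_2(w)=0$, and so $m_\ell(w)=0$ for all $\ell\ge2$ by \eqref{mono}.

\smallskip
\emph{Step 2: The sign near the boundary.} Let $b=1/R$. We have $|G_Rg(w)|\le C(1+|x|)^{-\nu}$. By comparison with balls of radius one, $G_R1$ has a positive lower bound on $B_{R-1}$ which is independent of $R$. Thus $w^+\le C(1+|x|)^{-\nu}$, and for large $R$
\[
w<0\qquad\text{for }R/4\le|x|\le R/2 .
\]
Suppose that the maximum of $w$ over $\{|x|\ge R/4\}$ is positive. It is then attained at a point $x_0$ with $R/2<|x_0|<R$. The singular integral formula for $(-\Delta)^s$ gives
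\[
-\frac1R>-w(x_0)-b=(-\Delta)^sw(x_0)\ge-C\int_{B_{R/4}}\frac{w^+(y)}{|x_0-y|^\nu}\,dy\ge-CR^{-\nu},
\]
which is false for large $R$. Hence $w\le0$ for $|x|\ge R/4$. For $b=-1/R$, the same argument applied to $-w$ shows that $w\ge0$ for $|x|\ge R/4$.

\smallskip
\emph{Step 3: Odd $n=2j-1$.} Take $b=1/R$. By Steps 1 and 2, $n(w)\ge2j-1$. Moreover $n(w)$ is odd, because the first sign of $w$ is positive and the last is negative. Theorem~\ref{T1} gives
\[
j\le\lceil n(w)/2\rceil\le m_1(w)\le m_0(w)\le j .
\]
Hence $n(w)=n$ and $m_0(w)=m_1(w)=j=\lceil n/2\rceil$.

\smallskip
\emph{Step 4: Even $n=2j-2$.} By the estimate for $w/\delta^s$ in \cite{RS}, the boundary value of $w_{R,b}/\delta^s$ depends continuously on $b$. By Step 2 it is nonpositive for $b=1/R$ and nonnegative for $b=-1/R$. Choose $b$ for which it vanishes. Corollary~\ref{kernel} and \eqref{codim} then give $m_1(w)\le j-1$. Since $n(w)\ge2j-2$, Theorem~\ref{T1} forces $n(w)=n$ and $m_1(w)=n/2$. Finally, $m_0(w)\le j=n/2+1$.

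The remaining assertions follow from \eqref{sum}.
\end{proof}

\end{document}
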